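\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\def\Fraisse{Fra\"{\i}ss\'e}
\def\U{\mathfrak U}
\def\NSOP{\mathrm{NSOP}}
\def\SOP{\mathrm{SOP}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
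\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title[Automorphism groups of NSOP$_n$ structures]{Simplicity of the automorphism groups of NSOP$_n$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the work of Tent and Ziegler, simplicity of the automorphism group of a homogeneous structure has mostly been deduced from a stationary independence relation with additional properties. We show that it follows from a dividing line of classification theory, with no independence relation assumed. If a transitive countable saturated structure has no algebraicity, weakly eliminates hyperimaginaries and is $\NSOP_n$, then either it is a pure set or its automorphism group is simple, every element being a product of $32n$ conjugates of any given non-trivial one. We cannot replace $\NSOP_n$ by the absence of the strict order property, even for $\omega$-categorical structures with a stationary independence relation. The proof combines a new simplicity criterion for closed permutation groups with a bounded diameter theorem valid in every $\NSOP_n$ theory.
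\end{abstract}
\maketitle

\section{Introduction}
Truss~\cite{Truss} proved in 1985 that the random graph has a simple automorphism group. Building on a Baire category method of Lascar~\cite{Lascar}, Macpherson and Tent~\cite{MT} extended this to all transitive free amalgamation structures other than the pure set. Tent and Ziegler~\cite{TZa,TZb} then introduced stationary independence relations (SIRs) and applied them to the Urysohn space and sphere. Their method reduces simplicity to the construction of an automorphism which moves all types almost maximally, and this construction needs further assumptions. Evans, Hubi\v cka, Kone\v cn\'y, Li and Ziegler~\cite{EHKLZ} carried it out for bounded 1-supported metric-like SIRs.

Asymmetric versions of the method are due to Li~\cite{Li} and to Calderoni, Kwiatkowska and Tent~\cite{CKT}. Recently, Bernert, Sullivan, Winkel and Yang~\cite{BSWY} treated several structures with no suitable independence relation, such as the generic hypertournaments, by finding an expansion which has one. In contrast, \emph{topological} simplicity has a general explanation: it holds for every transitive structure with no algebraicity and weak elimination of imaginaries (see~\cite{BJJ}). The example of $(\mathbb Q,<)$ suggests that the gap between the two kinds of simplicity is caused by orders.

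Our main result confirms this, provided that orders are understood in the approximate sense of Shelah's properties $\SOP_n$ and imaginaries are replaced by hyperimaginaries. The definitions are in Section~\ref{sec:defs}.

\begin{theorem}\label{thm:main}
Let $M$ be a transitive countable saturated structure with no algebraicity, whose theory is $\NSOP_n$ and weakly eliminates hyperimaginaries. Then either $\Aut(M)=\Sym(M)$, or $\Aut(M)$ is simple. In the second case, for every non-identity $g\in\Aut(M)$, each automorphism is a product of $32n$ conjugates of $g$.
\end{theorem}

The language may be infinite and of unbounded arity. Theorem~\ref{thm:main} is a consequence of the following two results. The first of them is about permutation groups and does not need saturation.

\begin{theorem}\label{thm:group}
Let $M$ be a transitive countable structure with no algebraicity and with the $k$-zigzag property. Then either $\Aut(M)=\Sym(M)$, or for every non-identity $g\in \Aut(M)$, each automorphism is a product of $4k-4$ conjugates of $g$.
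\end{theorem}

\begin{theorem}\label{thm:equiv}
For a countable saturated structure $M$ with no algebraicity, the following are equivalent:
\begin{enumerate}
\item $M$ has the $k$-zigzag property for some $k$;
\item the theory of $M$ is $\NSOP_n$ for some $n$ and weakly eliminates hyperimaginaries.
\end{enumerate}
If (2) holds with $n$, then (1) holds with $k=8n+1$.
\end{theorem}

It is not enough to exclude genuine orders, even if a SIR is available.

\begin{theorem}\label{thm:example}
There is a $2$-transitive $\omega$-categorical structure with no algebraicity which has a SIR, weakly eliminates hyperimaginaries and does not have the strict order property, and whose automorphism group has $2^{2^{\aleph_0}}$ normal subgroups.
\end{theorem}

The zigzag property is often easy to check. In Section~\ref{sec:cor} we do so for strong amalgamation classes with bounded obstacles to completion, and for $\omega$-categorical simple theories with no algebraicity and weak elimination of imaginaries. In particular, Theorem~\ref{thm:group} contains the simplicity results for free amalgamation structures~\cite{MT}, for metric-like SIRs~\cite{EHKLZ} and for hypertournaments~\cite{BSWY}, and it answers Question~5.1 of~\cite{EHKLZ}.

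\subsection{Zigzags, orders and hyperimaginaries}\label{sec:defs}
Languages are countable and $M$ is always a countably infinite structure. We put $G=\Aut(M)$ and write $G_A$ for the pointwise stabiliser of $A\subseteq M$. Unions are often written as juxtaposition, and sets are enumerated when convenient. We call $M$ \emph{transitive} if $G$ is transitive on $M$. It has \emph{no algebraicity} if, for each finite $A$, all orbits of $G_A$ on $M\setminus A$ are infinite. In this case Neumann's lemma says that for finite $A,X,R$ with $X\cap A=\emptyset$ there is $u\in G_A$ with $uX\cap R=\emptyset$. For saturated $M$, having no algebraicity means that $\acl(A)=A$ for all $A$. Recall that countable $\omega$-categorical structures are saturated.

\begin{definition}[Zigzag property]
Let $k\geq 2$. The structure $M$ has the \emph{$k$-zigzag property} if for all finite $A,B\subseteq M$,
$$G_{A\cap B}=\underbrace{G_AG_BG_AG_B\cdots}_{k\text{ factors}}.$$
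\end{definition}

Up to the way of counting, this property and its name are taken from Ghadernezhad and de la Nuez Gonz\'alez~\cite{GN}, who use it to study group topologies on $G$.

\begin{definition}[Shelah~\cite{Shelah}]
Let $n\geq 3$. A theory has $\SOP_n$ if some formula $\varphi(x,y)$, where $x$ and $y$ are tuples of equal length, defines a directed graph with no closed walk of length $n$ but with an infinite \emph{chain}, that is, a sequence $(a_i)$ with $\varphi(a_i,a_j)$ for all $i<j$. Otherwise the theory is $\NSOP_n$. It has the \emph{strict order property} if some formula defines a strict partial order with an infinite chain.
\end{definition}

The strict order property implies $\SOP_n$ for all $n$, and $\SOP_{n+1}$ implies $\SOP_n$. Naming constants preserves $\NSOP_n$. Simple theories are $\NSOP_3$.

We write $\U$ for a monster model of the theory under discussion. A \emph{hyperimaginary} is the class $e$ of a small, possibly infinite, tuple under an equivalence relation which is type-definable without parameters. We write $e\in\dcl(B)$ if $\Aut(\U/B)$ fixes $e$.

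\begin{definition}
A theory \emph{weakly eliminates hyperimaginaries} if for every hyperimaginary $e$ there is a small $B\subseteq\U$ such that $e\in\dcl(B)$ and each element of $B$ has a small orbit under $\Aut(\U/e)$.
\end{definition}

This holds in every theory which eliminates hyperimaginaries and weakly eliminates imaginaries.

\begin{example}
The random graph has the $4$-zigzag property (see Corollary~\ref{cor:simple}). The order $(\mathbb Q,<)$ does not have the $k$-zigzag property for any $k$: if $A$ and $B$ are large and interleaved, then an element of $G_A$ or $G_B$ can carry a point past at most one point of $AB$.
\end{example}

\begin{example}
The following three structures are stable and $\omega$-categorical, and their automorphism groups are neither simple nor symmetric: a set with an infinite co-infinite predicate, the infinite-dimensional projective space over a finite field, and an equivalence relation with infinitely many infinite classes. They show that in Theorem~\ref{thm:main} we cannot omit transitivity, the absence of algebraicity, or weak elimination of hyperimaginaries, respectively.
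\end{example}

\section{Zigzags}
Let $A,B\subseteq M$ be finite. An \emph{$(A,B)$-zigzag} is a sequence of tuples $X_0=A$, $X_1=B$, $X_2,\ldots$ such that $(X_i,X_{i+1})$ is in the $G$-orbit of $(A,B)$ for even $i$ and of $(B,A)$ for odd $i$. Any two consecutive terms intersect in $A\cap B$.

\begin{observation}\label{obs:zigzag}
An element $h\in G$ lies in the product $G_BG_AG_B\cdots$ of $k$ factors if and only if there is an $(A,B)$-zigzag $X_0,\ldots,X_{k+1}$ whose last two terms are $hA$ and $hB$, in the order given by the parity of $k$.
\end{observation}

Indeed, both conditions say that there are $1=h_0,h_1,\ldots,h_k=h$ such that $h_{i-1}$ and $h_i$ agree on $B$ for odd $i$ and on $A$ for even $i$.

For the rest of this section, $M$ has no algebraicity and has the $k$-zigzag property. In particular $\langle G_A,G_B\rangle=G_{A\cap B}$ for finite $A$ and $B$.

\begin{lemma}\label{lem:chain}
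If $A_1,\ldots,A_k$ are finite and $A_i\cap A_{i+1}=C$ for all $i<k$, then $G_{A_1}\cdots G_{A_k}=G_C$.
\end{lemma}
\begin{proof}
Replacing $A_{i+1},\ldots,A_k$ by their images under some $u\in G_{A_i}$ multiplies the product on the right by $u^{-1}\in G_C$. This affects neither the hypothesis nor the conclusion. So, by Neumann's lemma, we may assume that any two of the sets intersect in $C$. Let $A$ and $B$ be the unions of the sets with odd and even indices respectively. Then $G_C=G_AG_B\cdots\subseteq G_{A_1}\cdots G_{A_k}\subseteq G_C$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $A$ be finite and suppose that $h\in G$ fixes $A\cap hA$ pointwise. Then $1\in (hG_A)^k$. Consequently, if $P\subseteq M$ is $G_A$-invariant and $P\subseteq hP$, then $P=hP$.
\end{lemma}
\begin{proof}
Put $C=A\cap hA$. By Lemma~\ref{lem:chain}, $(hG_A)^kh^{-k}=G_{hA}G_{h^2A}\cdots G_{h^kA}=G_C$, and this contains $h^{-k}$. So $1=hu_1\cdots hu_k$ with $u_i\in G_A$, and
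$$P\subseteq hP=hu_1P\subseteq hu_1hu_2P\subseteq\cdots\subseteq hu_1\cdots hu_kP=P.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:primitive}
If $A$ is finite and $x\notin A$, then $G_A$ is primitive on the orbit $G_Ax$. Hence a normal subgroup of $G_A$ is either trivial or transitive on this orbit.
\end{lemma}
\begin{proof}
If $h\in G_A$ moves $x$, then $\langle G_{Ax},h\rangle$ contains $G_{A\cup\{x\}}$ and $G_{A\cup\{hx\}}$, and so equals $G_A$.
\end{proof}

We say that $g\in G$ is \emph{nowhere trivial} if it moves some point of $G_Ax$ for every finite $A$ and every $x\notin A$. This property passes to conjugates and to inverses.

\begin{prop}\label{prop:nowhere}
If $M$ is transitive and $G\neq\Sym(M)$, then every non-identity $g\in G$ is nowhere trivial.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:primitive}, $G$ is primitive. An infinite primitive group with a non-identity element of finite support contains the alternating group~\cite[Theorem~3.3D]{DM}. As $G$ is closed and $G\neq\Sym(M)$, the support of $g$ is infinite.

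Suppose that $g$ fixes $O=G_Ax$ pointwise, where $x\notin A$. Let $L=G_{A\cup O}$, which is a normal subgroup of $G_A$. Choose $y$ with $gy\notin A\cup g^{-1}A\cup\{y\}$, and choose $f\in G$ which fixes $A\cup g^{-1}A\cup\{y\}$ pointwise and moves $gy$. Then $f^{-1}gfg^{-1}$ is a non-identity element of $L$. Let $S$ be the set of points moved by some element of $L$, and put $T=M\setminus(S\cup A)$. Both sets are non-empty and $G_A$-invariant, and $L$ is transitive on each $G_A$-orbit in $S$.

We claim that for each $c\in A$, one of $S$ and $T$ is invariant under $G_{A\setminus\{c\}}$. Otherwise there are orbits $P=G_Ap\subseteq S$ and $Q=G_Aq\subseteq T$ neither of which is invariant under this group. Choose $h$ which fixes $(A\setminus\{c\})\cup\{p,q\}$ pointwise and satisfies $hc\notin A$.
\begin{enumerate}
\item If $hc\in T$, then $L\leq G_{hA}$, and so $P=Lp\subseteq G_{hA}p=hP$.
\item If $hc\in S$, then $G_A=G_{A\cup\{hc\}}L$. As $L$ fixes $q$, we get $Q=G_{A\cup\{hc\}}q\subseteq G_{hA}q=hQ$.
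\end{enumerate}
By Lemma~\ref{lem:cycle}, $P=hP$ or $Q=hQ$. So $P$ or $Q$ is invariant under $\langle G_A,G_{hA}\rangle=G_{A\setminus\{c\}}$, and this contradiction proves the claim.

Let $A'$ consist of those $c\in A$ for which $S$ is not $G_{A\setminus\{c\}}$-invariant. If $c\in A\setminus A'$, then $G_{A\setminus\{c\}}$ preserves $S$ and fixes $A'$. If $c\in A'$, it preserves $M\setminus T=S\cup A$ and fixes $A\setminus A'$. In both cases it preserves $S\cup A'$. These groups, together with $G_A$, generate $G$. Thus $S\cup A'$ is a non-empty $G$-invariant set disjoint from $O$, contrary to transitivity.
\end{proof}

\section{Proof of Theorem~\ref{thm:group}}
As in~\cite{Lascar,MT,TZa}, we show that a product of conjugacy classes is non-meagre. The difference is that we never make $x$ and $gx$ independent. We only keep the successive images of a finite set as disjoint as possible, and then apply Lemma~\ref{lem:chain}.

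In this section $M$ has no algebraicity and has the $k$-zigzag property, and $m=2k-2$.

\begin{lemma}\label{lem:fresh}
Let $g$ be nowhere trivial, let $Y,R$ be finite and let $x\notin Y$. Then there is $u\in G_Y$ with $ugu^{-1}(x)\notin R$.
\end{lemma}
\begin{proof}
The element $g$ moves infinitely many points of $G_Yx$, since otherwise we could add the moved points to $Y$ and find an infinite orbit fixed pointwise by $g$. So there is $y\in G_Yx$ with $gy\notin Y\cup\{y\}$. Choose $v\in G_Y$ with $vy=x$. Then $vgy\notin Yx$, so there is $v'\in G_{Yx}$ with $v'vgy\notin R$. Put $u=v'v$.
\end{proof}

\begin{prop}\label{prop:dense}
Let $F\subseteq M$ be finite, and for $1\leq i\leq m$ let $K_i$ be the set of $G_F$-conjugates of some nowhere trivial element of $G$. Then $W=K_m\cdots K_1$ is dense in some non-empty open subset of $G$. If $F=\emptyset$, then $W$ is dense in $G$.
\end{prop}
\begin{proof}
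A \emph{configuration} consists of elements $g_i\in K_i$, finite restrictions $p_i$ of $g_i$ and finite sets $Z_0,\ldots,Z_m$ such that
\begin{enumerate}[label=(\alph*)]
\item $F\subseteq\dom p_i\subseteq Z_{i-1}$ and $F\subseteq\ran p_i\subseteq Z_i$;
\item $Z_i\cap Z_j=F$ whenever $|i-j|\geq2$;
\item $Z_{i-1}\cap Z_i\subseteq\dom p_i\cap\ran p_i$.
\end{enumerate}
It is \emph{complete} if each $p_i$ is a bijection from $Z_{i-1}$ to $Z_i$.

Configurations exist. By Neumann's lemma we can choose $g_i\in K_i$ so that the sets $(g_iF\cup g_i^{-1}F)\setminus F$ are pairwise disjoint. Then take $p_i$ to be the restriction of $g_i$ to $F\cup g_i^{-1}F$, and put $Z_i=\ran p_i\cup\dom p_{i+1}$, where $p_0=p_{m+1}=\emptyset$.

Every configuration can be completed by enlarging the $p_i$ and $Z_i$ and changing the $g_i$. Suppose that $x\in Z_{i-1}\setminus\dom p_i$. By (c), $x$ is not in $Y=\dom p_i\cup\ran p_i$. By Lemma~\ref{lem:fresh}, after conjugating $g_i$ by an element of $G_Y$, the point $y=g_ix$ lies in none of the $Z_j$. The new $g_i$ lies in $K_i$ and still extends $p_i$. Add $y$ to $Z_i$ and $(x,y)$ to $p_i$. Conditions (a)--(c) are preserved, and the only new defect is that $y\notin\dom p_{i+1}$ if $i<m$. A point of $Z_i\setminus\ran p_i$ is treated symmetrically, using $g_i^{-1}$. Each step removes a defect or shifts it towards the appropriate end, so the process terminates.

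Fix a complete configuration and put $w=g_m\cdots g_1$ and $E=Z_0$. Note that $F\subseteq E\cap wE$. We show that $W$ is dense in the open set $V$ of elements which agree with $w$ on $E$. If $F=\emptyset$ we can take all the $Z_i$ to be empty, and then $V=G$.

Let $t\in V$ and let $X$ be finite. Choose $v\in G_E$ such that $v(X\setminus E)$ is disjoint from all the $Z_j$. Adding $vX$ to $Z_0$ gives a configuration. Complete it to a configuration with elements $g_i'$ and sets $Z_i'$, and put $w'=g_m'\cdots g_1'$ and $t'=vtv^{-1}$. Both $w'$ and $t'$ agree with $w$ on $w^{-1}F\subseteq E$, so $t'w'^{-1}\in G_F$. Lemma~\ref{lem:chain}, applied to the $k$ sets $Z_0',Z_2',\ldots,Z_m'$, gives
$$t'w'^{-1}=u_0u_1\cdots u_m,\qquad u_i\in G_{Z_i'},$$
where $u_i=1$ for odd $i$. Put $f_i=u_0\cdots u_{i-1}\in G_F$ for $1\leq i\leq m+1$.

Let $z_0\in Z_0'$ and $z_i=g_i'z_{i-1}\in Z_i'$. The element $f_ig_i'f_i^{-1}\in K_i$ sends $f_iz_{i-1}$ to $f_iz_i=f_{i+1}z_i$. Hence the product of these $m$ elements sends $z_0=f_1z_0$ to $f_{m+1}z_m=t'z_0$. So some element of $W$ agrees with $t'$ on $vX$. Since $W$ is invariant under conjugation by $v\in G_F$, some element of $W$ agrees with $t$ on $X$.
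\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Assume that $G\neq\Sym(M)$ and $g\neq1$. By Proposition~\ref{prop:nowhere}, $g$ is nowhere trivial. Define a continuous map $\pi\colon G^m\to G$ by
$$\pi(h_1,\ldots,h_m)=h_mgh_m^{-1}\cdots h_1gh_1^{-1}.$$
Every non-empty open subset of $G^m$ contains a set $G_Fh_1\times\cdots\times G_Fh_m$ with $F$ finite, so its image is somewhere dense by Proposition~\ref{prop:dense}. Therefore preimages of closed nowhere dense sets are nowhere dense, and preimages of meagre sets are meagre.

The image $K$ of $\pi$ is dense, by the case $F=\emptyset$ of the proposition. If $V\subseteq G$ is non-empty and open, then $\pi^{-1}(K\cap V)$ is non-empty and open, so $K\cap V$ is non-meagre. Being analytic, $K$ has the Baire property~\cite[Theorem~21.6]{Kechris}, and hence it is comeagre. For every $h\in G$ the comeagre sets $K$ and $hK^{-1}$ meet. So $h\in KK$ is a product of $2m=4k-4$ conjugates of $g$.
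\end{proof}

\section{Homotopies}\label{sec:homotopy}
In this section $T$ is any complete $\NSOP_n$ theory. We make no assumption on algebraic closure or imaginaries.

\begin{definition}[Homotopy]
Let $D\subseteq\U$ be small. Two maps $f,f'\colon D\to\U$ are \emph{adjacent} if every map $f''$ with $f''(x)\in\{f(x),f'(x)\}$ for all $x\in D$ is elementary. A \emph{homotopy of length $l$ on $D$} is a sequence $f_0,\ldots,f_l$ of elementary maps $D\to \U$ in which consecutive terms are adjacent. Its \emph{ends} $f_0$ and $f_l$ are called \emph{homotopic}.
\end{definition}

We identify a map on $D$ with a tuple indexed by $D$. Adjacency is then a symmetric type-definable relation, and it is reflexive on elementary maps. The aim of this section is to bound the length of homotopies.

\begin{theorem}\label{thm:homotopy}
Let $N$ be a small $\omega$-saturated model of $T$. Any two homotopic elementary maps $N\to\U$ are the ends of a homotopy of length $8n$. In particular, being homotopic is a type-definable equivalence relation.
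\end{theorem}

There is an analogy with a fact about congruence $n$-permutable varieties (see~\cite{HM}): if $R^{-1}\subseteq R^{n-1}$ for all reflexive compatible relations $R$, then $R^n\subseteq R^{n-1}$ for all of them. A first-order theory has no direct products. Our substitute is that homotopies can be run simultaneously, at no cost in length.

\begin{lemma}\label{lem:compose}
If $f,f'$ are adjacent maps on $D$ and $g,g'$ are adjacent maps on a set containing $fD\cup f'D$, then $gf$ and $g'f'$ are adjacent.
\end{lemma}
\begin{proof}
Partition $D$ into $D_0$ and $D_1$. The map $f''$ which is $f$ on $D_0$ and $f'$ on $D_1$ is elementary, so $fD_0$ and $f'D_1$ are disjoint. The map $g''$ which is $g$ on $fD_0$ and $g'$ elsewhere is elementary too. Now $g''f''$ is $gf$ on $D_0$ and $g'f'$ on $D_1$.
\end{proof}

Fix a homotopy $e_0,\ldots,e_l$ on $N$ and a finite tuple $a$ of distinct elements of $N$, and put $p=\tp(a)$. Fix also a symmetric formula $\theta(x,y)$ which holds for all adjacent pairs of realisations of $p$. Let $d(x,y)\in\mathbb N\cup\{\infty\}$ be the distance in the graph defined by $\theta$. The relations $d(x,y)\leq r$ are definable, so elementary maps preserve $d$. By compactness, Theorem~\ref{thm:homotopy} will follow once we prove
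\begin{equation}\label{eq:goal}
d(e_0a,e_la)\leq 8n.
\end{equation}

A \emph{test} is a pair $(D,\mu)$, where $D\subseteq\U$ is finite and $\mu$ is a probability measure on the set of realisations of $p$ with entries in $D$. The \emph{score} of two elementary maps $f,f'\colon D\to\U$ is
$$\mu\{b: d(fb,f'b)>2n\}.$$
Let $s_m(D,\mu)$ be the largest score of the ends of a homotopy of length $m$ on $D$, and let $s_m$ be the infimum of $s_m(D,\mu)$ over all tests. Then $s_m$ is non-decreasing in $m$, and $s_{2n}=0$.

The next lemma passes from moving one tuple to moving many, at the price of a constant factor in the distance. In this it resembles the metric version of Neumann's lemma due to Conant and Hanson~\cite{CH}.

\begin{lemma}\label{lem:density}
If $d(e_0a,e_la)>8n$, then $s_l\geq1/3$.
\end{lemma}
\begin{proof}
First, for every finite $D$ and every $b\models p$ in $D$ there is a homotopy $g_0,\ldots,g_l$ on $D$ such that $g_0$ is the identity and $d(b,g_lb)>8n$. To obtain it, use $\omega$-saturation to find an elementary $\iota\colon D\to N$ with $\iota b=a$, and put $g_t=\sigma e_t\iota$ for a suitable $\sigma\in\Aut(\U)$.

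Fix a test $(D,\mu)$ and put $s=s_l(D,\mu)$. Let $b_1,\ldots,b_J$ be random tuples with distribution $\mu$ and let $\varepsilon_1,\ldots,\varepsilon_J$ be uniform in $\{0,1\}$, all independent. Put $D_0=D$. Given $D_{i-1}$, choose a homotopy $g^i_0,\ldots,g^i_l$ on $D_{i-1}$ as above for the tuple $b_i$, and let $D_i\supseteq D_{i-1}$ be the union of the images of its terms. We make these choices depend only on $b_1,\ldots,b_i$. Let $\gamma_i\colon D_{i-1}\to D_i$ be $g^i_l$ if $\varepsilon_i=1$ and the inclusion otherwise, and put $H_i=\gamma_i\cdots\gamma_1$, with $H_0$ the identity on $D$. By Lemma~\ref{lem:compose}, the identity and $H_i$ are the ends of a homotopy of length $l$ on $D$. So, for every outcome,
\begin{equation}\label{eq:score}
\mu\{b:d(b,H_ib)>2n\}\leq s.
\end{equation}

Since $b_i$ is independent of $H_{i-1}$, the tuple $y=H_{i-1}b_i$ satisfies $d(b_i,y)\leq2n$ with probability at least $1-s$. In that case $d(y,g^i_ly)>4n$ by the triangle inequality. Fix all the random variables except $\varepsilon_i$. The two possible values of $H_Jb_i$ are the images of $y$ and $g^i_ly$ under the same elementary map $\gamma_J\cdots\gamma_{i+1}$. They are at distance more than $4n$, so one of them is at distance more than $2n$ from $b_i$. Hence $d(b_i,H_Jb_i)>2n$ with probability at least $(1-s)/2$.

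Let $\mu_J$ be the empirical distribution of $b_1,\ldots,b_J$. Averaging over $i$ and using~\eqref{eq:score}, we get
$$\frac{1-s}{2}\leq\mathbb E\,\mu_J\{b:d(b,H_Jb)>2n\}\leq s+\mathbb E\,\|\mu_J-\mu\|_1.$$
The measures live on a fixed finite set, so the last term tends to $0$ as $J\to\infty$. Therefore $s\geq1/3$.
\end{proof}

\begin{lemma}\label{lem:shorten}
If $m\geq n$, then $s_{2m}\geq s_{2m+2}$.
\end{lemma}
\begin{proof}
Fix a test $(D,\mu)$, a real $0<\delta<1$, and a symmetric formula $\eta(x,y)$ which holds for all adjacent pairs of maps on $D$. We will find two elementary maps on $D$ with score at least $s_{2m+2}-\delta$ which are joined by an $\eta$-walk of length $2m$. This suffices by compactness, because a lower bound on the score is expressed by a formula.

For $\bar x=(x^0,\ldots,x^m)$ and $\bar y=(y^0,\ldots,y^m)$, let $\psi(\bar x,\bar y)$ say that $\eta(x^s,y^{s+1})$ holds for all $s<m$ and that there is no $\eta$-walk of length $m$ from $x^0$ to $x^m$. A closed $\psi$-walk $\bar x_0,\ldots,\bar x_{m-1},\bar x_0$ would give the $\eta$-walk $x_0^0,x_1^1,\ldots,x_{m-1}^{m-1},x_0^m$, which is impossible. As $T$ is $\NSOP_m$, compactness gives $K$ such that every $\psi$-chain has at most $K$ terms. Fix $J\geq 2K/\delta$ and let $\varepsilon\in\{-1,1\}^J$ be uniformly random.

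We construct finite sets $D_0=D,D_1,\ldots,D_J$ and homotopies
$$f^j_{-m-1},\ldots,f^j_{m+1}\colon D_{j-1}\to D_j$$
of length $2m+2$. Given $f^1,\ldots,f^{j-1}$, put $\beta_j(\varepsilon)=f^{j-1}_{m\varepsilon_{j-1}}\cdots f^1_{m\varepsilon_1}$. Let $\nu_j$ be the distribution of $\beta_j(\varepsilon)b$, where $b$ has distribution $\mu$ and is independent of $\varepsilon$. Choose $f^j$ so that its ends have score at least $s_{2m+2}$ for the test $(D_{j-1},\nu_j)$, and let $D_j$ be the union of the images of its terms.

For $1\leq j,r\leq J$ and $0\leq s\leq m$ put
$$w_r(j,s)=\begin{cases}s+1&\text{if $r>j$, or if $r=j$ and $s=m$,}\\ s&\text{otherwise,}\end{cases}$$
and define an elementary map on $D$ by
$$x_j^s(\varepsilon)=f^J_{\varepsilon_Jw_J(j,s)}\cdots f^1_{\varepsilon_1w_1(j,s)}.$$
If $i<j$ and $s<m$, then $w_r(j,s+1)-w_r(i,s)\in\{0,1\}$ for all $r$. So $x_i^s(\varepsilon)$ and $x_j^{s+1}(\varepsilon)$ are adjacent by Lemma~\ref{lem:compose}. Call $j$ \emph{bad for $\varepsilon$} if there is no $\eta$-walk of length $m$ from $x_j^0(\varepsilon)$ to $x_j^m(\varepsilon)$. For each $\varepsilon$, the tuples $(x_j^s(\varepsilon))_{s\leq m}$ with $j$ bad form a $\psi$-chain, so at most $K$ indices are bad.

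Now choose $j$ uniformly and independently of $\varepsilon$, and let $\varepsilon'$ be $\varepsilon$ with its $j$-th sign changed. With probability at least $1-\delta$, the index $j$ is bad for neither $\varepsilon$ nor $\varepsilon'$. Since $w_j(j,0)=0$, we have $x_j^0(\varepsilon)=x_j^0(\varepsilon')$. So in this event $x_j^m(\varepsilon)$ and $x_j^m(\varepsilon')$ are joined by an $\eta$-walk of length $2m$.

In all cases, these two maps are $\alpha f^j_{m+1}\beta_j(\varepsilon)$ and $\alpha f^j_{-m-1}\beta_j(\varepsilon)$, in some order, for a single elementary map $\alpha$. By the choice of $f^j$, their expected score for $(D,\mu)$ is at least $s_{2m+2}$. Scores are at most $1$, so some outcome in the above event has score at least $s_{2m+2}-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Since $s_{2n}=0$, Lemma~\ref{lem:shorten} gives $s_m=0$ for all $m$. So~\eqref{eq:goal} holds by Lemma~\ref{lem:density}.
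\end{proof}

\section{Proof of Theorems~\ref{thm:equiv} and~\ref{thm:main}}
We begin with a reformulation of weak elimination of hyperimaginaries.

\begin{lemma}\label{lem:weh}
A theory in which $\acl(A)=A$ for all $A$ weakly eliminates hyperimaginaries if and only if, for all small $A,B\subseteq\U$, every hyperimaginary in $\dcl(A)\cap\dcl(B)$ is in $\dcl(A\cap B)$.
\end{lemma}
\begin{proof}
If $e\in\dcl(A)\cap\dcl(B)$, then every element of $\U$ with a small orbit under $\Aut(\U/e)$ lies in $\acl(A)\cap\acl(B)=A\cap B$. This gives one direction.

Conversely, let $e$ be the class of a tuple $a$ under $E$. By Neumann's lemma and compactness there is $a'\models\tp(a)$ with $E(a,a')$ such that $a'_i$ is not an entry of $a$ whenever $a_i$ has an infinite orbit under $\Aut(\U/e)$. An automorphism sending $a$ to $a'$ fixes $e$, so all common entries of $a$ and $a'$ have finite orbits under $\Aut(\U/e)$. Finally $e\in\dcl(a)\cap\dcl(a')$, so $e\in\dcl(a\cap a')$.
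\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume (2). Let $A,B\subseteq M$ be finite, let $C=A\cap B$ and let $h\in G_C$. We regard $M$ as an elementary submodel of $\U$ and consider homotopies in the theory with $C$ named by constants, so all their terms fix $C$.

There is a map $f\colon M\to\U$ which is adjacent to the inclusion and satisfies $fM\cap M=C$. Indeed, given distinct $x_1,\ldots,x_r\in M\setminus C$, use the absence of algebraicity to choose successively $x_i'\neq x_i$ with the same type as $x_i$ over $C\cup\{x_j:j\neq i\}\cup\{x_j':j<i\}$. By induction on $i$, replacing any of $x_1,\ldots,x_i$ by their primed versions does not change the type of $(x_1,\ldots,x_r)$ over $C$. Now apply compactness.

By Theorem~\ref{thm:homotopy}, the tuple $C$ together with the homotopy class of the inclusion $M\to\U$ is a hyperimaginary $e$ of the original theory. This class contains $f$, so $e\in\dcl(M)\cap\dcl(fM)$. By Lemma~\ref{lem:weh}, $e\in\dcl(C)$. Hence $h$ is homotopic to the inclusion, and Theorem~\ref{thm:homotopy} gives a homotopy $f_0,\ldots,f_{8n}$ from the inclusion to $h$. Restrict it to $AB$. By saturation we may assume that its terms take values in $M$. By adjacency, and since tuples of the same type in $M$ are conjugate under $G$, the sequence
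$$A,\ B,\ f_1A,\ f_2B,\ f_3A,\ \ldots,\ f_{8n-1}A,\ hB,\ hA$$
is an $(A,B)$-zigzag. Observation~\ref{obs:zigzag} gives the $(8n+1)$-zigzag property.

\medskip

Assume (1). We may take $k\geq3$, and we show that the theory is $\NSOP_k$. If $\varphi$ has an infinite chain, then it has an indiscernible one $(a_i)$, and we may assume that $a_0$ and $a_1$ are in $M$. Choose $h\in G$ with $ha_0=a_1$. By indiscernibility, $h$ fixes the common entries of $a_0$ and $a_1$. Lemma~\ref{lem:cycle} gives $1=hu_1\cdots hu_k$ with $u_i\in G_{a_0}$. The tuples $hu_1\cdots hu_i(a_0)$, for $0\leq i\leq k$, form a closed $\varphi$-walk of length $k$.

Next let $A,B\subseteq\U$ be small and let $\sigma\in\Aut(\U/A\cap B)$. For finite $A_0\subseteq A$ and $B_0\subseteq B$, the type of $(A_0,B_0,\sigma A_0,\sigma B_0)$ is realised in $M$. So there is an $(A_0,B_0)$-zigzag $X_0,\ldots,X_{k+1}$ ending with $\sigma A_0$ and $\sigma B_0$. By compactness there is such a zigzag for $(A,B)$ in $\U$. As in Observation~\ref{obs:zigzag}, $\sigma$ is then a product of elements of $\Aut(\U/A)$ and $\Aut(\U/B)$. Lemma~\ref{lem:weh} gives weak elimination of hyperimaginaries.
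\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:equiv}, we can apply Theorem~\ref{thm:group} with $k=8n+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}
The normal subgroups in our example are modelled on the group of bounded isometries of the Urysohn space~\cite{CV}. Write $[A]^n$ for the set of $n$-element subsets of $A$. Let $\mathcal K$ be the class of finite sets $A$ equipped, for every $n\geq1$, with a metric $d_n$ on $[A]^n$ taking values in $\{0,\ldots,n\}$. We encode $d_n$ by relations of arity $2n$. For $n$-element sets $u,v$ put
$$\delta_C(u,v)=\min\bigl(\{n\}\cup\{d_n(u,c)+d_n(c,v):c\in[C]^n\}\bigr).$$
Write $A\ind_CB$ if $A\cap B\subseteq C$ and the following hold for all $n$:
\begin{enumerate}[label=(\roman*)]
\item $d_n(u,v)=\delta_C(u,v)$ for $u\in[AC]^n$ and $v\in[BC]^n$;
\item each member of $[ABC]^n$ which is contained in neither $AC$ nor $BC$ is at distance $n$ from all other members of $[ABC]^n$.
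\end{enumerate}
These conditions define a strong amalgam of $AC$ and $BC$ over $C$, so $\mathcal K$ has a \Fraisse{} limit $M$ with no algebraicity. There are finitely many structures of each size in $\mathcal K$ and only one of size two. Thus $M$ is $\omega$-categorical, has quantifier elimination and is $2$-transitive.

The relation $\ind$ is invariant and symmetric and satisfies existence and stationarity, also for small subsets of $\U$. It is inherited by subsets of $A$ and $B$. For $C\subseteq B\subseteq D$, a direct check using the triangle inequality shows that $A\ind_CD$ if and only if $A\ind_CB$ and $A\ind_BD$. So $\ind$ is a SIR.

\begin{lemma}\label{lem:markov}
Let $X_0,X_1,\ldots$ be small sets with $X_i\cap X_{i+1}=C$ and $X_{i+1}\ind_{X_i}X_0\cdots X_i$ for all $i$. If $m\geq2$, then $X_0\cap X_m=C$, and conditions (i) and (ii) for $X_0\ind_CX_m$ hold for all $n\leq m$.
\end{lemma}
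\begin{proof}
The first assertion and (ii) follow from $X_m\ind_{X_{m-1}}X_0$. For (i), we show by induction on $i$ that $d_n(u,v)\geq\min(i,\delta_C(u,v))$ for $u\in[X_0]^n$ and $v\in[X_i]^n$. This is trivial for $i=0$. If $v\in[X_{i+1}]^n$ and $d_n(u,v)<n$, then $d_n(u,v)=d_n(u,w)+d_n(w,v)$ for some $w\in[X_i]^n$. If $w=v$, then $v\subseteq C$ and $d_n(u,v)=\delta_C(u,v)$. Otherwise $d_n(w,v)\geq1$, and the induction hypothesis gives $d_n(u,v)\geq\min(i+1,\delta_C(u,v))$.
\end{proof}

\begin{lemma}
The theory of $M$ does not have the strict order property, and it weakly eliminates hyperimaginaries.
\end{lemma}
\begin{proof}
Suppose that $a_0<a_1<\cdots$ is an indiscernible chain in a definable strict partial order, and let $C=a_0\cap a_1$. Extend $X_0=a_0$, $X_1=a_1$ to a sequence as in Lemma~\ref{lem:markov} in which all consecutive pairs realise $\tp(a_0,a_1)$. For large $m$ we have $X_0\ind_CX_m$. By symmetry and stationarity $\tp(X_0,X_m)=\tp(X_m,X_0)$, which contradicts $X_0<X_m$.

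Now let $e\in\dcl(A)\cap\dcl(B)$ and put $C=A\cap B$. For $A'\models\tp(A)$, let $e(A')$ be the image of $e$ under an automorphism sending $A$ to $A'$. The relation $e(A')=e(A'')$ is type-definable. Take an $(A,B)$-zigzag in $\U$ which satisfies the hypothesis of Lemma~\ref{lem:markov}. Then $e(X_{2i})=e$ for all $i$, so compactness gives $A'\models\tp(A/C)$ with $A'\ind_CA$ and $e(A')=e$. By stationarity, $e(A_1)=e(A_2)$ for any two realisations of $\tp(A/C)$ which are independent over $C$. Given $\sigma\in\Aut(\U/C)$, a realisation independent from both $A$ and $\sigma A$ now shows that $\sigma e=e$. So Lemma~\ref{lem:weh} applies.
\end{proof}

For $g\in G$ put $\ell_n(g)=\max\{d_n(u,gu):u\in[M]^n\}$. This function is subadditive and invariant under conjugation and inversion.

\begin{lemma}\label{lem:bounded}
For every sequence of integers $1\leq\beta_n\leq n$ there is $g\in G$ with $\ell_n(g)=\beta_n$ for all $n$.
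\end{lemma}
\begin{proof}
We use a back-and-forth construction. Let $g\colon A\to B$ be a finite partial automorphism with $d_n(u,gu)\leq\beta_n$ for all $n$ and all $u\in[A]^n$. Let $x\notin A$ and put $Z=ABx$. We define a structure on $Z\cup\{y\}$, where $y$ is a new point which will be the image of $x$.

Take the metric space $[Z]^n$ and a disjoint copy $\{u':u\in[Ax]^n\}$ of $[Ax]^n$. Join $u'$ to $u$ by a link of length $\beta_n$, and if $u\subseteq A$, join it also to $gu$ by a link of length $0$. For any two links, the distance of their ends in one space differs from the distance of their ends in the other by at most the sum of their lengths. For links of different kinds this is the inequality
$$|d_n(gu,v)-d_n(u,v)|\leq d_n(u,gu)\leq\beta_n.$$
Hence the shortest path pseudometric, truncated at $n$, extends both metrics. It identifies $u'$ with $gu$ for $u\subseteq A$ and makes no other identifications. For $u\ni x$, regard $u'$ as the set $g(u\setminus\{x\})\cup\{y\}$. Put all remaining $n$-element sets containing $y$ at distance $n$ from all others.

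This gives a member of $\mathcal K$, which we embed in $M$ over $Z$. Then $g\cup\{(x,y)\}$ is a partial automorphism satisfying the same bounds. The backward step is symmetric. Finally, if $x\ind_\emptyset AB$ and $x\in u\in[Ax]^n$, then $u$ is at distance $n$ from all other members of $[Z]^n$, so its distance from $u'$ is exactly $\beta_n$. We include one such step for each $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Only the normal subgroups remain to be found. For a non-principal ultrafilter $\mathcal V$ on the positive integers, the set
$$N_{\mathcal V}=\{g\in G:\lim\nolimits_{\mathcal V}\ell_n(g)/n=0\}$$
is a normal subgroup. Given a set $S$ of positive integers, apply Lemma~\ref{lem:bounded} with $\beta_n=n$ for $n\in S$ and $\beta_n=1$ otherwise. The resulting automorphism lies in $N_{\mathcal V}$ if and only if $S\notin\mathcal V$. So the $2^{2^{\aleph_0}}$ subgroups $N_{\mathcal V}$ are pairwise distinct.
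\end{proof}

\section{Corollaries}\label{sec:cor}
We now verify the zigzag property in three situations. In each proof, $A,B\subseteq M$ are finite, $C=A\cap B$ and $h\in G_C$.

\subsection{Classes with local completions}
Let $M$ be a homogeneous relational structure with strong amalgamation. We assume that the language has a binary symbol interpreted in $M$ as inequality. The following is a uniform variant of the local finiteness condition of Hubi\v cka and Ne\v set\v ril~\cite{HN}.

A structure in this language is \emph{irreducible} if any two of its vertices occur together in a tuple of some relation. A \emph{completion} of a finite structure $D$ is an injection $D\to M$ which is an embedding on every irreducible substructure. For $r\geq2$, we say that $M$ has \emph{$r$-local completions} if a finite structure has a completion as soon as all its irreducible substructures embed in $M$ and all its substructures with at most $r$ vertices have completions.

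\begin{corollary}\label{cor:local}
If $M$ has $r$-local completions, then it has the $(r+3)$-zigzag property. If it is also transitive, then $\Aut(M)$ is simple or equal to $\Sym(M)$.
\end{corollary}
\begin{proof}
Put $k=r+3\geq5$ and $Y=A\cup B\cup hA\cup hB$. Let $X_0=A$ and $X_1=B$, and let $X_k,X_{k+1}$ be $hA,hB$ in the order given by the parity of $k$. Let $X_2,\ldots,X_{k-1}$ be alternately copies of $A$ and $B$ over $C$, which outside $C$ are disjoint from $Y$ and from each other. For $1\leq i<k$, put a copy of the structure $AB$ on $X_iX_{i+1}$. Call these copies and $Y$ the \emph{patches}, and let $D$ be their union.

The patches agree on their intersections. Since $k\geq5$, each irreducible substructure of $D$ lies in a patch. A set of at most $r$ vertices misses $X_j\setminus C$ for some $2\leq j\leq k-1$. The structure $D\setminus(X_j\setminus C)$ is built from $Y$ by attaching patches one at a time, each along a single $X_i$, so it has a completion by strong amalgamation. Hence $D$ has a completion, which by homogeneity we can take to be the identity on $Y$. The images of the $X_i$ form the required zigzag.
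\end{proof}

\begin{example}
Free amalgamation structures and the generic hypertournaments have $2$-local completions. In the first case no tuples of the original language need to be added, and in the second the missing hyperedges can be oriented arbitrarily.
\end{example}

\begin{example}
Question~5.1 of~\cite{EHKLZ} concerns the generic $[n]^k$-metric space, where $n\geq 3$. Its non-zero distances lie in $\{1,\ldots,n\}^k$ and satisfy the triangle inequality in each coordinate. A graph labelled by such distances can be completed by shortest paths truncated at $n$, unless it has a cycle in which, in some coordinate, one edge is longer than the sum of the others. Such a cycle has at most $n$ vertices. So the space has $n$-local completions, and its automorphism group is simple.
\end{example}

\begin{example}
Let $\mathcal F$ be a finite set of finite connected graphs, each with at most $r$ vertices, and consider the graphs which admit no homomorphism from a member of $\mathcal F$. Cherlin, Shelah and Shi~\cite{CSS} showed that the existentially closed ones have an $\omega$-categorical model complete theory with no algebraicity. Let $M$ be its countable model, expanded by all definable relations. Then $M$ has $r$-local completions.

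To see this, let $D$ satisfy the two local conditions, and attach a copy of the graph $M$ to each irreducible substructure of $D$. If $H$ is a subgraph of the result with at most $r$ vertices, then a completion of $H\cap D$ extends over each attached copy, and so gives a homomorphism $H\to M$. Thus no member of $\mathcal F$ maps to the resulting graph, which therefore embeds in $M$. By model completeness this embedding completes $D$.
\end{example}

\subsection{Simple theories}
For simple theories it is enough to eliminate ordinary imaginaries. We use standard facts on forking and canonical bases from~\cite{Wagner}. The description of forking in the proof is folklore.

\begin{corollary}\label{cor:simple}
Let $M$ be $\omega$-categorical with a simple theory, no algebraicity and weak elimination of imaginaries. Then $M$ has the $4$-zigzag property. If it is also transitive, then $\Aut(M)$ is simple or equal to $\Sym(M)$.
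\end{corollary}
\begin{proof}
The hypotheses give $\acl^{\mathrm{eq}}(D)=\dcl^{\mathrm{eq}}(D)$ for finite $D$. Lascar strong types over finite sets are strong types~\cite{Kim}, so the independence theorem holds over finite sets.

Let $C\subseteq D$ be finite and let $a$ be a finite tuple with $a\cap D\subseteq C$. The canonical base $e$ of $\tp(a/D)$ is a class of finite tuples under a type-definable equivalence relation, so it is an imaginary by $\omega$-categoricity. It is definable over $D$, and also over a Morley sequence $I$ in $\tp(a/D)$. By weak elimination of imaginaries it is definable over $D\cap I\subseteq C$. Hence $\tp(a/D)$ does not fork over $C$.

Choose $A'\models\tp(A/B)$ with $A'\cap hA=C$. The independence theorem over $C$ gives $B'$ realising both $\tp(B/A')$ and $\tp(hB/hA)$. Then $A,B,A',B',hA,hB$ is a zigzag.
\end{proof}

\subsection{Metric-like independence relations}
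Finally we show that Theorem~1.1 of~\cite{EHKLZ} is a special case of Theorem~\ref{thm:group}. We use the terminology of that paper.

\begin{prop}
A transitive structure with a bounded 1-supported metric-like SIR has no algebraicity, has the $k$-zigzag property for some $k$, and is not a pure set.
\end{prop}
\begin{proof}
The first and last assertions follow from Existence and the first two conditions in the definition of a metric-like SIR. Take an $(A,B)$-zigzag with $X_{i+1}\ind_{X_i}X_0\cdots X_i$ for all $i$. Let $j\in\{0,1\}$ and $a\in X_j$. We claim that for $i>j$ and $b\in X_i$, either $a\ind_Cb$ or there is a geodesic sequence with $i-j$ steps from $a$ to $b$.

This is clear for $i=j+1$. If $b\in X_{i+1}$, then $a\ind_{X_i}b$, so 1-supportedness and Perfect triviality give $c\in X_i$ with $a\ind_cb$. If $a\ind_Cc$, then $a\ind_Cb$ by Metricity~\cite[Lemma~1.9]{EHKLZ}. Otherwise $c\notin C$, so $c\neq b$, and by induction there is a geodesic sequence with $i-j$ steps from $a$ to $c$. Proposition~2.4 of~\cite{EHKLZ} gives one from $a$ to $b$ with one more step. This proves the claim.

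Fix an even $i>\|\ind\|+1$. By Boundedness, Perfect triviality and Triviality, $X_i\ind_CAB$. Choose $A^*\models\tp(A/C)$ independent from $A\cup B\cup hA\cup hB$ over $C$. By Stationarity, $A^*$ is the $i$-th term of an $(A,B)$-zigzag and also of an $(hA,hB)$-zigzag. Following the first by the reverse of the second gives the $(2i-1)$-zigzag property.
\end{proof}

\section{Conclusion}
We end with two questions. Corollary~\ref{cor:simple} answers the first one positively for simple theories, but we have not been able to do so in general.

\begin{question}
If $M$ is $\omega$-categorical, is it enough in Theorem~\ref{thm:main} to assume weak elimination of imaginaries?
\end{question}

By the proof of Theorem~\ref{thm:equiv}, the only hyperimaginaries which need to be eliminated are the homotopy classes of Section~\ref{sec:homotopy}.

Our results do not apply to structures with the strict order property, although some of these, such as the ordered random graph, have simple automorphism groups~\cite{CKT,Li}. Among structures without it, the counterexample of Theorem~\ref{thm:example} uses relations of unbounded arity.

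\begin{question}
Let $M$ be homogeneous in a finite relational language, with no algebraicity and weak elimination of imaginaries, and without the strict order property. Does $M$ have the $k$-zigzag property for some $k$?
\end{question}

\end{document}
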